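\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\nin}{\noindent}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\BS}{\mathcal{BS}}
\newcommand{\BT}{\mathbb T}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\Av}{\mathop{\mathbb E}}
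\newcommand{\te}{\mathrm e}
\newcommand{\ti}{\mathrm i}
\newcommand{\pX}{\partial X}
\newcommand{\pW}{\partial W}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lbks}{\langle\!\langle}
\newcommand{\rbks}{\rangle\!\rangle}

\begin{document}

\title[Abelian Chern-Simons theory by averaging]{A short proof that abelian Chern-Simons theory is a topological quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manoliu defined the abelian Chern-Simons theory at even level by geometric quantization in real polarizations, and showed that it is a unitary $2+1$ dimensional topological quantum field theory on Walker's extended manifolds.
We give a short, self-contained proof of this theorem.
The vector of a 3-manifold is written as an average over the fibres of a homomorphism of compact groups, so that gluing reduces to Fubini's theorem and a count of dimensions and components.
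The Maslov anomaly comes from the classical quadratic Gauss sum.
The proof also covers 3-manifolds whose flat connections have a disconnected set of boundary values, where the original definition has to be amended.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{s:intro}

Witten \cite{Wi} proposed that the Chern-Simons functional should give rise to a topological quantum field theory (TQFT) in the sense of Atiyah \cite{A}.
For the circle group $\BT$ and a positive even level $k$, such a theory was built from gauge-theoretic data by Manoliu \cite{Ma2}, using the extended manifolds of Walker \cite{Wa}.
Galviz has carried her construction over to tori of higher rank \cite{G2}.
He has also compared it with the Reshetikhin-Turaev theory \cite{G1}, quoting the TQFT axioms from \cite{Ma2}.
Abelian theories can be constructed by surgery and skein theory as well \cite{MOO,GU,ABB}, but these start from different definitions.

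Our purpose is to prove the main theorem of \cite{Ma2}, Theorem 6.11 there, by a shorter route.
The original argument takes from a separate paper \cite{Ma1} the unitarity of the Blattner-Kostant-Sternberg (BKS) operators and their composition law.
It also uses the reduction of Lagrangian submanifolds, the gluing formula for Reidemeister torsion, and the equality of the torsion of a surface with the symplectic volume.
We assume none of these, and no result of \cite{Ma1,Ma2}.
Beyond basic algebraic topology we need two identities for the Chern-Simons form, the elementary properties of the Maslov-Kashiwara index, and Gauss's evaluation of his sum.

To a closed oriented surface $\Si$ and a rational Lagrangian subspace $L \subset H^1(\Si;\BR)$ the theory assigns a Hilbert space $\CH(\Si,L)$.
We realize it as the space of sections of the prequantum line bundle which are fixed by parallel transport along $L$.
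A BKS operator is then a finite sum of parallel transports.
Its unitarity is Fourier inversion on a finite group, and the composition law follows from the commutation rule for parallel transports.

To a compact oriented 3-manifold $X$ the theory assigns a vector $Z_X$, made from the Chern-Simons section and the Reidemeister torsion.
We evaluate the torsion once, in integral bases, and it does not appear again.
What remains is an explicit constant times the average of the Chern-Simons section over all flat connections with a given boundary value.
In the gluing law both sides become multiples of one and the same average over $H^1(X;\BT)$.
The exact sequence of a pair shows that the two multiples agree.

Two points in \cite{Ma2} (we refer to the arXiv version) have to be amended, since the theorem is false without the changes.
First, reversing the orientation of an extended 3-manifold must also reverse its weight $n \in \BZ/8\BZ$.
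Second, the definition of $Z_X$ there rests on the assertion that the boundary values of flat connections on $X$ form a connected set, and this is not always so.
Our average equals the expression in \cite{Ma2} whenever the set is connected, and it is defined for every $X$.
Both points are explained in Remark \ref{r:amend}.

Several of the ideas are borrowed.
The definitions and the model of the line bundle are those of \cite{Ma1,Ma2}, which follow Freed \cite{F} for the classical theory.
Summing over fields with fixed boundary values, and gluing by Fubini's theorem, is the method of Freed and Quinn \cite{FQ} for finite gauge groups; a formal integral of this kind appears in \cite[\S 7]{Ma2}.
Our treatment of the BKS operators is a discrete version of the classical one for the Heisenberg group \cite{We,LV}.
The evaluation of torsion in integral bases is well known, see \cite{C}.

The plan is as follows.
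Sect.~\ref{s:moduli} collects the topology of the moduli spaces, including the count needed for gluing.
Sect.~\ref{s:line} describes the prequantum line bundle and the Chern-Simons section.
In Sect.~\ref{s:qth} we study the Hilbert spaces and the vectors $Z_X$.
The theorem is stated and proved in Sect.~\ref{s:TQFT}.

Manifolds are smooth, compact and oriented, and may be disconnected or empty.
Inner products are antilinear in the first variable.
The level $k$ is a positive even integer, and we put
\[
\ep(x) = \te^{\pi \ti k x}, \qquad \zeta = \te^{\pi \ti/4}.
\]
The symbol $\Av$ denotes the average over a compact group, or a coset of one, with respect to the invariant probability measure.
For a periodic function on a lattice it denotes the average over a period.

\section{The moduli space of flat $\BT$-connections} \label{s:moduli}

The flat $\BT$-connections on a manifold $M$, up to isomorphism, form the compact abelian Lie group $\CM_M = H^1(M;\BT) = \Hom(H_1(M;\BZ),\BT)$.
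Its Lie algebra is $H^1(M;\BR)$, where a closed 1-form $\beta$ acts by adding $2\pi\ti\beta$ to a connection.
Its fundamental group is $H^1(M;\BZ)$.

\subsection{Flat connections on a 2-manifold}

For a closed surface $\Si$ let $V = H^1(\Si;\BR)$, $\Ga = H^1(\Si;\BZ)$ and $g = g_{\Si} = \frac12 \dim V$.
Then $\CM_{\Si} = V/\Ga$, and the symplectic form $\om(a,b) = \int_{\Si} a \wedge b$ is unimodular on $\Ga$.
A Lagrangian subspace $L \subset V$ is \emph{rational} if it is spanned by $\Ga_L = L \cap \Ga$.
For a subgroup $B \subset \Ga$ put
\[
d(B) = [\BR B \cap \Ga : B] = \# \Tors(\Ga/B), \qquad
B^{\perp} = \{ a \in V \mid \om(B,a) \subset \BZ \}/\Ga .
\]
The group $B^{\perp}$ is the Pontryagin dual of $\Ga/B$.
It therefore has $d(B)$ components, and its Lie algebra is the $\om$-orthogonal of $\BR B$.
Clearly $B_1^{\perp} \cap B_2^{\perp} = (B_1+B_2)^{\perp}$.

\subsection{Flat connections on a 3-manifold}

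Let $X$ be a 3-manifold and let $r_X$ denote restriction to $\pX$.
We write $B_X$, $L_X$ and $\La_X$ for the images under $r_X$ of $H^1(X;\BZ)$, $H^1(X;\BR)$ and $\CM_X$.
With $b_i$ the Betti numbers of $X$, set
\[
t_X = \# \Tors H^2(X;\BZ), \qquad
m_X = \tfrac14 (b_1 + b_2 - b_0 - b_3), \qquad
\nu_X = k^{m_X}\, t_X^{1/2} .
\]

\begin{prop} \label{p:dual}
(i) $\La_X = B_X^{\perp}$, and $L_X$ is a rational Lagrangian subspace.\\
(ii) Each of the groups $\CM_X$ and $H^1(X,\pX;\BT)$ has $t_X$ components.
\end{prop}

\begin{proof}
The group $\La_X$ is the kernel of $H^1(\pX;\BT) \ra H^2(X,\pX;\BT)$.
By Poincar\'e duality this map is, up to sign, the Pontryagin dual of $r_X : H^1(X;\BZ) \ra H^1(\pX;\BZ)$.
Hence $\La_X = B_X^{\perp}$.
Passing to Lie algebras, $L_X = \BR B_X$ is its own orthogonal.
The groups in (ii) are the Pontryagin duals of $H_1(X;\BZ)$ and of $H_1(X,\pX;\BZ) \cong H^2(X;\BZ)$, and both of these have torsion of order $t_X$.
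\end{proof}

\subsection{Cutting a 3-manifold} \label{ss:cut}

Let $Y = \pX$, and let $W$ be obtained by cutting $X$ along a closed surface $\Si$ in its interior, so that $\pW = Y \sqcup (-\Si) \sqcup \Si$.
Denote by $\Ga_{\De}$, $L_{\De}$ and $\De$ the diagonals in $H^1(-\Si \sqcup \Si)$ with coefficients $\BZ$, $\BR$ and $\BT$.
Put
\[
B' = B_X \oplus \Ga_{\De}, \qquad L' = L_X \oplus L_{\De}, \qquad J = \La_W \cap (\CM_Y \times \De).
\]
Then $L'$ is a rational Lagrangian subspace for $\pW$, and $B'^{\perp} = \La_X \times \De$.

\begin{prop} \label{p:cut}
(i) $J = B_W^{\perp} \cap B'^{\perp}$, and pullback maps $\CM_X$ onto $r_W^{-1}(J)$.\\
(ii) $d(B_W + B')/d(B_W \cap B') = t_X/t_W$.\\
(iii) $\dim J - g_{\pW} = 2m_X - 2m_W - g_{\Si}$.
\end{prop}

\begin{proof}
(i) By the Mayer-Vietoris sequence, with any coefficients, a class in $H^1(W)$ comes from $X$ exactly when its restrictions to the two copies of $\Si$ agree.
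Its restriction to $Y$ then lies in the image of $r_X$.
This gives (i).
It also shows that the pullback $\rho : H^1(X) \ra H^1(\pW)$ has image $J$ for coefficients $\BT$, and image $B_W \cap B'$ for coefficients $\BZ$.

(ii) By excision $H^*(X, Y \sqcup \Si) = H^*(W,\pW)$.
The sequence of this pair, with coefficients $\BT$, is therefore
\begin{equation} \label{e:pair}
0 \ra H^0(W,\pW) \ra H^0(X) \ra H^0(Y \sqcup \Si) \ra H^1(W,\pW) \ra \CM_X \xrightarrow{\rho} J \ra 0 .
\end{equation}
The kernel $K$ of $\rho$ is a quotient of $H^1(W,\pW;\BT)$ by a connected subgroup, so it has $t_W$ components.
Consider the homotopy sequence
\[
\pi_1 \CM_X \ra \pi_1 J \ra \pi_0 K \ra \pi_0 \CM_X \ra \pi_0 J \ra 0 .
\]
Here $\pi_1 J$ is the set of integral points of $L_W \cap L'$, and the first arrow has image $B_W \cap B'$.
Its cokernel thus has order $d(B_W \cap B')$.
The last three groups have orders $t_W$, $t_X$ and $d(B_W+B')$, and (ii) follows.

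(iii) Counting dimensions in \eqref{e:pair}, and applying Poincar\'e duality to $W$, we get
\[
\dim J = (b_1 - b_0)(X) - (b_2 - b_3)(W) + b_0(Y \sqcup \Si).
\]
The two differences equal $2m_X - \frac12 \chi(X)$ and $2m_W + \frac12 \chi(W)$.
Moreover $\chi(X) + \chi(W) = \frac12\chi(Y) + \frac12\chi(\pW) = \chi(Y \sqcup \Si)$.
Since $b_0 - \frac12 \chi = g$ for a surface, $\dim J = 2m_X - 2m_W + g_Y + g_{\Si}$.
Now subtract $g_{\pW} = g_Y + 2g_{\Si}$.
\end{proof}

\section{The prequantum line bundle} \label{s:line}

\subsection{The line bundle}

A flat connection $\eta$ on a closed surface lives on a trivializable bundle.
A trivializing section $s$ gives a closed 1-form $s^*\eta/2\pi\ti$, whose class $a \in V$ lifts $[\eta] \in V/\Ga$.
Changing $s$ by a map $\lambda : \Si \ra \BT$ adds to $a$ the class $\ga \in \Ga$ of $\lambda$.
The line attached to $\eta$ in \cite{Ma2} consists of the functions of $s$ which are multiplied by $\ep(\om(\ga,a))$ under such a change.
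Thus a \emph{section} of the prequantum line bundle $\CL_{\Si} \ra \CM_{\Si}$ is a function $f : V \ra \BC$ with
\begin{equation} \label{e:sect}
f(a+\ga) = \ep(\om(\ga,a))\, f(a) \qquad (\ga \in \Ga).
\end{equation}
This rule is consistent because $k$ is even.
We do not require sections to be continuous.
For two sections, $\bar f f'$ is a function on $\CM_{\Si}$.

The connection on $\CL_{\Si}$ is $d - \pi\ti k\, \om(a,da)$.
Parallel transport along the vector $v \in V$ defines the operator on sections
\[
P_v f(a) = \ep(\om(v,a))\, f(a+v).
\]
Substitution gives
\begin{equation} \label{e:heis}
P_u P_v = \ep(\om(v,u))\, P_{u+v}, \qquad
P_{\ga} f(a) = \ep(2\om(\ga,a))\, f(a) \quad (\ga \in \Ga).
\end{equation}

\subsection{The Chern-Simons section}

Embed $\BT$ in $SU(2)$ by $z \mapsto \operatorname{diag}(z,\bar z)$, and let $\langle x,y \rangle = \frac{1}{8\pi^2} \Tr(xy)$ on $\mathfrak{su}(2)$.
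On the Lie algebra of $\BT$ this reads $\langle 2\pi\ti x, 2\pi\ti y \rangle = -xy$.
The Chern-Simons form of an $\mathfrak{su}(2)$-valued 1-form $A$ is $\alpha(A) = \langle A \wedge F_A \rangle - \frac16 \langle A \wedge [A,A] \rangle$.
Under a gauge transformation $u$, and along a path $A_t$, it obeys the standard identities \cite{CS,F}
\begin{align}
\alpha(A^u) &= \alpha(A) + d \langle \mathrm{Ad}_{u^{-1}} A \wedge u^*\vartheta \rangle - u^*\Omega , \label{e:gauge} \\
\tfrac{d}{dt}\, \alpha(A_t) &= 2 \langle F_{A_t} \wedge \dot A_t \rangle - d \langle A_t \wedge \dot A_t \rangle . \label{e:var}
\end{align}
Here $\vartheta$ is the Maurer-Cartan form, and $\Omega = \frac16 \langle \vartheta \wedge [\vartheta,\vartheta] \rangle$ has integer periods.

Let $\Th$ be a flat $\BT$-connection on a 3-manifold $X$.
Let $s$ be a section of its bundle over $\pX$, and $a \in H^1(\pX;\BR)$ the corresponding lift of $r_X\Th$.
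Since $SU(2)$ is 2-connected, $s$ extends to a section $\hat s$ over $X$ of the induced $SU(2)$-bundle.
With $\hat\Th$ the induced connection, define
\[
S = \int_X \alpha(\hat s^* \hat\Th) \pmod 1, \qquad \si_X(\Th,a) = \ep(S).
\]

\begin{prop} \label{p:CS}
The number $\si_X(\Th,a)$ depends only on $\Th \in \CM_X$ and the lift $a$.
As a function of the lift it obeys \eqref{e:sect}.
Moreover:\\
(i) $\si_X(\Th+\beta,\, a + r_X\beta) = \ep(\om(a,r_X\beta))\, \si_X(\Th,a)$ for $\beta \in H^1(X;\BR)$;\\
(ii) $\si_X$ is natural under orientation preserving diffeomorphisms, is conjugated by a change of orientation, and is multiplicative under disjoint union;\\
(iii) for $X = \Si \times I$ we have $\si_X(\Th,(b,b)) = 1$;\\
(iv) if $W$ is as in Sect.~\ref{ss:cut}, $\Th^{cut}$ is the pullback of $\Th$, and $b$ lifts $\Th|_{\Si}$, then $\si_W(\Th^{cut},(a,b,b)) = \si_X(\Th,a)$.
\end{prop}

\begin{proof}
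Two choices of $(s,\hat s)$ differ by a map $u : (X,\pX) \ra (SU(2),\BT)$.
The form $\Omega$ vanishes on $\BT$ and $H_3(SU(2),\BT;\BZ) = H_3(SU(2);\BZ)$, so $\int_X u^*\Omega$ is an integer.
By \eqref{e:gauge} and Stokes' theorem, $S$ changes by $-\om(a,\ga) = \om(\ga,a)$ modulo $1$, where $\ga$ is the class of $u|_{\pX}$.
This proves the first two assertions.

Along the flat connections $\Th + t\beta$, formula \eqref{e:var} gives $dS/dt = \om(a + t\,r_X\beta,\, r_X\beta) = \om(a,r_X\beta)$, which is (i).
Part (ii) lists properties of the integral.
In (iii) we may take $\Th$ and $\hat s$ to be pulled back from $\Si$, and then the 3-form vanishes.
In (iv) choose $\hat s$ to extend sections of the $\BT$-bundle over both $Y$ and $\Si$, and use its pullback on $W$.
The two integrals then coincide.
\end{proof}

\section{The quantum theory} \label{s:qth}

\subsection{The Hilbert space}

Let $L \subset V$ be a rational Lagrangian subspace.
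The leaves of the corresponding polarization are the points of $V/(\Ga+L)$.
The Hilbert space consists of the sections which are parallel along the leaves:
\[
\CH(\Si,L) = \{ f \mid P_{\ell} f = f \text{ for all } \ell \in L \}, \qquad
\langle f, f' \rangle = \sum_{a \in V/(\Ga+L)} \overline{f(a)}\, f'(a).
\]
By \eqref{e:heis}, the leaf through $a$ has trivial holonomy exactly when $a$ lies in the Bohr-Sommerfeld set
\[
\BS_L = \{ a \in V \mid k\,\om(\Ga_L,a) \subset \BZ \}.
\]
This set consists of $k^g$ leaves.
Each of them carries a line of parallel sections, and every $f \in \CH(\Si,L)$ vanishes on the other leaves.

In \cite{Ma2} the sections are tensored with invariant half-densities on $L$.
For a lattice $B \subset \Ga$ spanning $L$, let $\de_B$ be the half-density with value $1$ on a basis of $B$.
We identify $f$ with $f \otimes \de_{\Ga_L}$, so that $f \otimes \de_B = d(B)^{-1/2} f$.

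Now take two rational Lagrangian subspaces $L_1, L_2$.
We abbreviate $\Ga_{L_i}$, $\BS_{L_i}$, $\CH(\Si,L_i)$ to $\Ga_i$, $\BS_i$, $\CH_i$, and put $L_{12} = L_1 \cap L_2$ and $j = \dim L_{12}$.
Complete a basis $\mathbf u$ of $\Ga \cap L_{12}$ to bases $(\mathbf v_i,\mathbf u)$ of $\Ga_i$.
The matrix $\om(\mathbf v_2,\mathbf v_1)$ is invertible.
Since $\om$ identifies $\Ga/\Ga_1$ with $\Hom(\Ga_1,\BZ)$, we have
\begin{equation} \label{e:N}
N := |\det \om(\mathbf v_2,\mathbf v_1)| = d(\Ga_1+\Ga_2).
\end{equation}
The BKS product of half-densities $\mu_i$ on $L_i$ is the density on $L_{12}$ whose value on $\mathbf u$ is
\[
\mu_2(\mathbf v_2,\mathbf u)\, \mu_1(\mathbf v_1,\mathbf u)\, |\det k\om(\mathbf v_2,\mathbf v_1)|^{-1/2}.
\]
The BKS pairing of $f_2 \in \CH_2$ and $f_1 \in \CH_1$ is the integral of $\bar f_2 f_1$ against this density, over the intersections of the Bohr-Sommerfeld leaves.
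As $\bar f_2 f_1$ is constant along $L_{12}$, this is the finite sum
\begin{equation} \label{e:BKS}
\lbks f_2, f_1 \rbks = c \sum_{a \in V/(\Ga+L_{12})} \overline{f_2(a)}\, f_1(a), \qquad c = (k^{g-j} N)^{-1/2}.
\end{equation}
For $L_1 = L_2$ it is the inner product.

The operator $F_{21} = F_{L_2L_1} : \CH_1 \ra \CH_2$ is defined by $\langle f_2, F_{21} f_1 \rangle = \lbks f_2, f_1 \rbks$.
Thus $F_{21}^* = F_{12}$.
Taking $f_2$ supported on the leaf through $a$, with $f_2(a) = 1$, we find
\begin{equation} \label{e:F}
F_{21} f(a) = c \sum_{\ell \in L_2/(\Ga_2+L_{12})} P_{\ell} f(a) \qquad (a \in \BS_2).
\end{equation}

The Maslov-Kashiwara index $\tau(L_1,L_2,L_3)$ is the signature of the form $\om(x_1,x_2)+\om(x_2,x_3)+\om(x_3,x_1)$ on $L_1 \oplus L_2 \oplus L_3$.
We use three of its properties \cite[\S 1.5]{LV}.
It is alternating.
It satisfies the cocycle identity
\[
\tau(L_1,L_2,L_3) = \tau(L_1,L_2,L_0) + \tau(L_2,L_3,L_0) + \tau(L_3,L_1,L_0).
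\]
Finally, if $L_1 \cap L_3 = 0$, it equals the signature of the quadratic form
\begin{equation} \label{e:q}
q(\ell) = \om(x,y) \quad \text{on } L_2, \qquad \text{where } \ell = x+y,\ x \in L_1,\ y \in L_3 .
\end{equation}

\begin{prop} \label{p:F}
(i) $F_{21}$ is unitary.\\
(ii) $F_{32} F_{21} = \zeta^{\tau(L_3,L_2,L_1)} F_{31}$.
\end{prop}

\begin{proof}
(i) The form $k\om$ puts $L_1/L_{12}$ and $L_2/L_{12}$ in duality.
Hence the groups
\[
G_1 = (L_1 \cap \BS_2)/(\Ga_1+L_{12}), \qquad G_2 = (L_2 \cap \BS_1)/(\Ga_2+L_{12})
\]
are dual to each other under $\ep(2\om(y,x))$, and have order $k^{g-j}N = c^{-2}$.

Let $f \in \CH_1$ and $a \in \BS_1$.
Some $x \in L_1$ has $a+x \in \BS_2$, because $\om(\mathbf v_2,a+x) = 0$ can be solved and $k\om(\mathbf u,a+x) = k\om(\mathbf u,a)$ is integral.
Such $x$ therefore form a coset of $G_1$.
Applying \eqref{e:F} twice, and then \eqref{e:heis}, we get
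\[
F_{12}F_{21} f(a) = c^2 \sum_{x} \sum_{y} P_x P_y f(a) = c^2 \sum_{y} P_y f(a) \sum_{x} \ep(2\om(y,x)).
\]
Here $x$ runs over representatives of that coset.
The vector $y$ runs over representatives of $G_2$, since $P_y f(a) = 0$ unless $y \in \BS_1$.
The inner sum is $c^{-2}$ for the representative $y=0$ and vanishes for the others.
So $F_{21}^* F_{21}$ is the identity, and both spaces have dimension $k^g$.

(ii) Assume first that $L_3$ is transverse to $L_1$ and to $L_2$.
Let $f \in \CH_1$ and $\phi \in \CH_3$.
We write $\doteq$ for equality up to a positive factor independent of $f$ and $\phi$.
For a section $\xi$ put $[\phi,\xi] = \sum_{a \in V/\Ga} \overline{\phi(a)}\, \xi(a)$.
By transversality, the sums of this form below involve only finitely many points, all rational.

For $a \in \BS_2 \cap \BS_3$, only the classes $\ell$ with $a + \ell \in \BS_1$ contribute to \eqref{e:F}.
As $a$ varies these classes are finite in number, and they have rational representatives.
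Let $D \subset L_2$ be any lattice of rational vectors containing these representatives and $\Ga_2$.
Then, for rational $a \in \BS_3$,
\begin{equation} \label{e:mean}
F_{21} f(a) = c\, [D : D \cap (\Ga_2+L_{12})] \; \Av_{\ell \in D} P_{\ell} f(a).
\end{equation}
For $a \in \BS_2$ this is \eqref{e:F}.
For $a \notin \BS_2$ both sides vanish, since by \eqref{e:heis} translating $\ell$ by $\Ga_2$ multiplies $P_{\ell}f(a)$ by a nontrivial character.

Write $\ell = x+y$ as in \eqref{e:q}.
Then $P_{\ell} = \ep(-q(\ell)) P_y P_x$.
We have $P_x f = f$ and $[\phi,P_y f] = [P_y\phi, P_y f] = [\phi,f]$.
Consequently
\[
\langle \phi, F_{32}F_{21} f \rangle \doteq [\phi, F_{21} f] \doteq \Av_{\ell \in D}\, [\phi, P_{\ell} f]
\doteq \Bigl( \Av_{\ell \in D} \ep(-q(\ell)) \Bigr) \langle \phi, F_{31} f \rangle .
\]
Choose a rational basis $\ell_1,\dots,\ell_g$ of $L_2$ which diagonalizes $q$, and let $D$ be spanned by the vectors $\ell_i/M$.
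If the integer $M$ is sufficiently divisible, then $D$ is allowed in \eqref{e:mean}, and each $kq(\ell_i)/M^2$ is $0$ or $\pm 1/(2n_i)$ with $n_i$ a positive integer.
The average over $D$ is a product of $g$ one-dimensional averages, and Gauss's formula gives
\[
\Av_{s \in \BZ}\, \te^{\mp \pi\ti s^2/(2n)} = (2n)^{-1/2}\, \zeta^{\mp 1}.
\]
Hence $F_{32}F_{21} \doteq \zeta^{-\tau(L_1,L_2,L_3)} F_{31}$.
The positive factor is $1$ by (i).

In general, pick a rational $L_0$ transverse to $L_1$, $L_2$ and $L_3$.
This is possible because rational subspaces are dense in the Lagrangian Grassmannian.
The case just treated gives $F_{21} = \zeta^{-\tau(L_1,L_2,L_0)} F_{02}^{-1} F_{01}$, and likewise for $F_{32}$ and $F_{13}$.
Multiplying the three formulas and using the cocycle identity, we obtain $F_{13}F_{32}F_{21} = \zeta^{-\tau(L_1,L_2,L_3)}$, which is (ii).
\end{proof}

For the gluing law we need the pairing expressed as an average.

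\begin{lem} \label{l:pair}
Let $B_i \subset \Ga$ be lattices spanning $L_i$, and let $f_i \in \CH_i$.
If $\bar f_2 f_1$ vanishes outside $B_1^{\perp} \cap B_2^{\perp}$, then
\[
\lbks f_2 \otimes \de_{B_2},\, f_1 \otimes \de_{B_1} \rbks
= \Bigl( k^{j-g}\, \frac{d(B_1+B_2)}{d(B_1 \cap B_2)} \Bigr)^{1/2} \Av_{B_1^{\perp} \cap B_2^{\perp}} \bar f_2 f_1 .
\]
\end{lem}

\begin{proof}
The sum in \eqref{e:BKS} now runs over the $d(B_1+B_2)$ components of $(B_1+B_2)^{\perp}$.
So the left side is the average multiplied by
\[
d(B_1+B_2)\, \bigl( k^{g-j} N\, d(B_1)\, d(B_2) \bigr)^{-1/2}.
\]
The exact sequence $0 \ra B_1 \cap B_2 \ra B_1 \oplus B_2 \ra B_1+B_2 \ra 0$ has finite index in the same sequence for $\Ga_1, \Ga_2$.
Therefore $[\Ga_1+\Ga_2 : B_1+B_2] = d(B_1)\,d(B_2)/d(B_1 \cap B_2)$.
With \eqref{e:N} this gives $N d(B_1)\, d(B_2) = d(B_1+B_2)\, d(B_1 \cap B_2)$, and the lemma follows.
\end{proof}

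\subsection{The vector}

Let $X$ be a 3-manifold.
We average the Chern-Simons section over the flat connections with a given boundary value:
\[
\psi_X(a) = \Av_{\Th \in r_X^{-1}[a]} \si_X(\Th,a) \quad \text{if } [a] \in \La_X, \qquad \psi_X(a) = 0 \quad \text{otherwise.}
\]
Adding $\beta \in H^1(X;\BR)$ carries the fibre over $[a]$ onto the fibre over $[a + r_X\beta]$.
So Proposition \ref{p:CS} shows that $\psi_X \in \CH(\pX,L_X)$.

The other ingredient is the torsion half-density $\mu_X$ of \cite{Ma2}, whose definition we recall.
Triangulate $X$.
In each degree $i$ choose a basis $\mathbf b^i$ of the real coboundaries, cochains $\tilde{\mathbf b}^{i+1}$ with coboundary $\mathbf b^{i+1}$, and cocycles $\mathbf h^i$ representing a basis of $H^i(X;\BR)$.
Let $D_i$ be the matrix of $(\mathbf b^i, \tilde{\mathbf b}^{i+1}, \mathbf h^i)$ in the simplicial basis.
The Reidemeister torsion is
\[
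T_X = \bigotimes_i \bigl| (\det D_i)^{-1} \textstyle\bigwedge \mathbf h^i \bigr|^{(-1)^i},
\]
and it does not depend on the bases chosen.
The determinant lines in degrees $0$ and $3$ are trivialized by the bases given by connected components.
Since $H^2(X;\BR)$ is dual to $H^1(X,\pX;\BR)$, the torsion is then a product of a density on $H^1(X;\BR)$ and a density on $H^1(X,\pX;\BR)$.
For any positive density $\kappa_0$ on $H^1(X,\pX;\BR)$ put
\[
\mu_X = \Bigl( \int_{H^1(X,\pX;\BT)} \kappa_0 \Bigr)\, T_X^{1/2} \otimes \kappa_0^{-1}.
\]
This is a half-density on $L_X$ by means of the exact sequence
\begin{equation} \label{e:LX}
0 \ra H^0(X,\pX) \ra H^0(X) \ra H^0(\pX) \ra H^1(X,\pX) \ra H^1(X) \ra L_X \ra 0 .
\end{equation}

\begin{lem} \label{l:tors}
$\mu_X = t_X^{1/2}\, \de_{B_X}$.
\end{lem}

\begin{proof}
Choose all the cochains integral, with $\mathbf b^i$ a basis of the integral coboundaries and $\mathbf h^i$ a basis of $H^i(X;\BZ)$ modulo torsion.
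Then $|\det D_i| = \# \Tors H^i(X;\BZ)$, which is $t_X$ for $i=2$ and $1$ otherwise.
Thus $T_X = t_X^{-1} \kappa \otimes \kappa_0$, where $\kappa$ and $\kappa_0$ are the densities giving covolume $1$ to $H^1(X;\BZ)$ and $H^1(X,\pX;\BZ)$.
For this $\kappa_0$ the integral is $t_X$, by Proposition \ref{p:dual}.
Hence $\mu_X = t_X^{1/2} \kappa^{1/2} \otimes \kappa_0^{-1/2}$.
The integral version of \eqref{e:LX} is an exact sequence of free abelian groups ending in $B_X$, so $\kappa^{1/2} \otimes \kappa_0^{-1/2} = \de_{B_X}$.
\end{proof}

The vector of $X$ is
\begin{equation} \label{e:Z}
Z_X = k^{m_X}\, \psi_X \otimes \mu_X = \nu_X\, \psi_X \otimes \de_{B_X} \ \in \ \CH(\pX,L_X).
\end{equation}

\begin{rmk} \label{r:same}
Suppose that $\La_X$ is connected, as is assumed in \cite{Ma2}.
Then each of the $t_X$ components $\CM_{X,p}$ of $\CM_X$ maps onto $\La_X$.
A nonempty fibre of $r_X$ also has $t_X$ components, being a coset of the quotient of $H^1(X,\pX;\BT)$ by a connected subgroup.
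So it has exactly one in each $\CM_{X,p}$.
By Proposition \ref{p:CS}(i), the restriction of $\si_X$ to $\CM_{X,p}$ descends to a section $\si_{X,p}$ over $\La_X$, and
\begin{equation} \label{e:old}
Z_X = \frac{k^{m_X}}{t_X} \sum_p \si_{X,p} \otimes \mu_X .
\end{equation}
This is the definition in \cite{Ma2}, where $m_X$ is written in a form equivalent to ours by Poincar\'e duality.
It includes the case of closed $X$.
\end{rmk}

\section{The topological quantum field theory} \label{s:TQFT}

We recall the extended manifolds of \cite{Wa} in the form used in \cite{Ma2}.
All Lagrangian subspaces are rational, and the weights $m$, $n$ lie in $\BZ/8\BZ$.

\begin{defi}
An \emph{e-2-manifold} is a closed surface $\Si$ with a Lagrangian subspace $L \subset H^1(\Si;\BR)$.
An \emph{e-3-manifold} $(X,L,n)$ is a 3-manifold $X$ with a Lagrangian subspace $L \subset H^1(\pX;\BR)$ and a weight $n$.
In a disjoint union, subspaces and weights are added.
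\end{defi}

\begin{defi}
An \emph{e-2-morphism} $(h,m) : (\Si',L') \ra (\Si,L)$ consists of an orientation preserving diffeomorphism $h : \Si' \ra \Si$ and a weight $m$.
Its composite with $(h',m') : (\Si'',L'') \ra (\Si',L')$ is
\[
(h,m)(h',m') = \bigl( hh',\ m+m'+\tau(L'', h'^*L', (hh')^*L) \bigr).
\]
An \emph{e-3-morphism} $(\Phi,m) : (X',L',n') \ra (X,L,n)$ consists of an orientation preserving diffeomorphism $\Phi : X' \ra X$ and a weight $m$ satisfying $n' = n + m + \tau(L_{X'}, L', (\partial\Phi)^*L)$.
\end{defi}

The vector of an e-3-manifold is
\[
Z_{(X,L,n)} = \zeta^n F_{LL_X} Z_X \ \in \ \CH(\pX,L).
\]

\begin{thm} \label{t:TQFT}
The spaces $\CH(\Si,L)$ and the vectors $Z_{(X,L,n)}$ have the following properties.

\nin (a) Functoriality.
Every e-2-morphism $(h,m) : (\Si',L') \ra (\Si,L)$ induces a unitary map $U(h,m) : \CH(\Si,L) \ra \CH(\Si',L')$, and
\[
U(h',m')\,U(h,m) = U\bigl((h,m)(h',m')\bigr).
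\]
For every e-3-morphism $(\Phi,m) : (X',L',n') \ra (X,L,n)$,
\[
U(\partial\Phi,m)\, Z_{(X,L,n)} = Z_{(X',L',n')}.
\]

\nin (b) Orientation.
Naturally $\CH(-\Si,L) \cong \overline{\CH(\Si,L)}$, and $Z_{(-X,L,-n)} = \overline{Z_{(X,L,n)}}$.

\nin (c) Disjoint union.
There is a natural unitary isomorphism
\[
\CH(\Si_1 \sqcup \Si_2, L_1 \oplus L_2) \cong \CH(\Si_1,L_1) \otimes \CH(\Si_2,L_2),
\]
under which $Z_{(X_1 \sqcup X_2, L_1 \oplus L_2, n_1+n_2)} = Z_{(X_1,L_1,n_1)} \otimes Z_{(X_2,L_2,n_2)}$.

\nin (d) Cylinder axiom.
For every $(\Si,L)$, the vector $Z_{(\Si \times I, L \oplus L, 0)} \in \overline{\CH(\Si,L)} \otimes \CH(\Si,L)$ is the identity of $\CH(\Si,L)$.

\nin (e) Gluing.
Let $(X,L,n)$ be an e-3-manifold, and let $W$ be $X$ cut along a closed surface $\Si$.
For any Lagrangian subspace $L_{\Si} \subset H^1(\Si;\BR)$ put
\[
L'' = L \oplus L_{\Si} \oplus L_{\Si}, \qquad n^{cut} = n - \tau(L'', L_W, L_X \oplus L_{\De}).
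\]
Then
\[
Z_{(X,L,n)} = \Tr_{\Si} Z_{(W,L'',n^{cut})},
\]
where $\Tr_{\Si} : \CH(\pX,L) \otimes \overline{\CH(\Si,L_{\Si})} \otimes \CH(\Si,L_{\Si}) \ra \CH(\pX,L)$ contracts the last two factors by the inner product.
\end{thm}

\begin{proof}
(a) \emph{Functoriality.}
The map $h^*$ on cohomology preserves $\om$ and the integral lattices.
It therefore induces unitary maps $h^* : \CH(\Si,L) \ra \CH(\Si',h^*L)$, which intertwine the operators $F$.
Set $U(h,m) = \zeta^m F_{L',h^*L}\, h^*$.
By Proposition \ref{p:F} this is unitary, and
\begin{align*}
U(h',m')\,U(h,m) &= \zeta^{m+m'} F_{L'',h'^*L'}\, F_{h'^*L',(hh')^*L}\, (hh')^* \\
&= \zeta^{m+m'+\tau(L'',h'^*L',(hh')^*L)}\, F_{L'',(hh')^*L}\, (hh')^* ,
\end{align*}
as required.
For $h = \partial\Phi$ we have $h^*L_X = L_{X'}$, and $h^* Z_X = Z_{X'}$ by \eqref{e:Z} and Proposition \ref{p:CS}(ii).
Hence
\begin{align*}
U(h,m)\, Z_{(X,L,n)} &= \zeta^{n+m} F_{L',h^*L}\, F_{h^*L,L_{X'}}\, Z_{X'} \\
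&= \zeta^{n+m+\tau(L',h^*L,L_{X'})} F_{L'L_{X'}} Z_{X'} = Z_{(X',L',n')}.
\end{align*}

\nin (b) \emph{Orientation.}
Reversing the orientation changes the sign of $\om$, so $f \mapsto \bar f$ gives the isomorphism.
It intertwines the operators $F$ by \eqref{e:BKS}.
It also sends $\psi_X$ to $\psi_{-X}$, while $\nu_X$ and $B_X$ do not depend on the orientation.

\nin (c) \emph{Disjoint union.}
The isomorphism sends $f_1 \otimes f_2$ to the function $f_1(a_1) f_2(a_2)$.
The pairing \eqref{e:BKS} is multiplicative, so $F_{L_1' \oplus L_2', L_1 \oplus L_2} = F_{L_1'L_1} \otimes F_{L_2'L_2}$.
Each of the three factors $\nu_X$, $\psi_X$, $\de_{B_X}$ is multiplicative as well.

\nin (d) \emph{Cylinder axiom.}
For $X = \Si \times I$ the map $r_X$ is the diagonal embedding.
We have $B_X = \Ga_{\De}$ and $\nu_X = k^{g/2}$, where $g = g_{\Si}$.
The section $\psi_X$ is supported on $\De$, and $\psi_X(b,b) = 1$ by Proposition \ref{p:CS}(iii).
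Apply \eqref{e:BKS} to $L_{\De}$ and $L \oplus L$.
These have dimension $2g$ and meet in the diagonal copy of $L$.
The quotient of $\Ga \oplus \Ga$ by $\Ga_{\De} + (\Ga_L \oplus \Ga_L)$ is the free group $\Ga/\Ga_L$, so $N = 1$ and $c = k^{-g/2}$.
For $f, f' \in \CH(\Si,L)$ we get
\[
\langle \bar f \otimes f',\, Z_{(\Si \times I, L \oplus L, 0)} \rangle = \sum_{b \in V/(\Ga+L)} f(b)\, \overline{f'(b)} = \langle f', f \rangle .
\]
This says that $Z_{(\Si \times I, L \oplus L, 0)} = \sum_i \bar e_i \otimes e_i$ for an orthonormal basis $(e_i)$ of $\CH(\Si,L)$.

\nin (e) \emph{Gluing.}
We use the notation of Sect.~\ref{ss:cut}.
The main step is the identity
\begin{equation} \label{e:main}
\lbks v \otimes Z_{\Si \times I},\, Z_W \rbks = \langle v, Z_X \rangle \qquad \text{for all } v \in \CH(Y,L_X).
\end{equation}
Write $v = \phi \otimes \de_{B_X}$.
Then $v \otimes Z_{\Si \times I} = k^{g_{\Si}/2}\, \phi' \otimes \de_{B'} \in \CH(\pW,L')$, where $\phi'$ is supported on $\CM_Y \times \De$ and $\phi'(a,b,b) = \phi(a)$.
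The function $\bar\phi' \psi_W$ vanishes outside $J$, and $\dim J = \dim(L_W \cap L')$.
By Lemma \ref{l:pair} and Proposition \ref{p:cut}, the left side of \eqref{e:main} equals
\[
k^{g_{\Si}/2}\, \nu_W \Bigl( k^{2m_X - 2m_W - g_{\Si}}\, \frac{t_X}{t_W} \Bigr)^{1/2} \Av_J \bar\phi' \psi_W \;=\; \nu_X \Av_J \bar\phi' \psi_W .
\]
By the same lemma with $B_1 = B_2 = B_X$, the right side equals $\nu_X \Av_{\La_X} \bar\phi\, \psi_X$.
It remains to compare the averages:
\[
\Av_J \bar\phi'\, \psi_W = \Av_{r_W^{-1}(J)} \bar\phi'\, \si_W = \Av_{\CM_X} \bar\phi\, \si_X = \Av_{\La_X} \bar\phi\, \psi_X .
\]
Here $\bar\phi\,\si_X$ is the function $\Th \mapsto \overline{\phi(a)}\,\si_X(\Th,a)$, which does not depend on the lift $a$, and similarly for $W$.
The outer equalities are Fubini's theorem for $r_W$ and $r_X$.
The middle one holds because the surjective homomorphism $\CM_X \ra r_W^{-1}(J)$ preserves the invariant probability measure, and identifies the two integrands by Proposition \ref{p:CS}(iv).
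This proves \eqref{e:main}.

By (d), the adjoint of $\Tr_{\Si}$ is the tensor product with $F_{L_{\Si} \oplus L_{\Si}, L_{\De}} Z_{\Si \times I}$.
By (c), it sends $F_{LL_X} v$ to $F_{L''L'}(v \otimes Z_{\Si \times I})$.
Using Proposition \ref{p:F}, the equality $\tau(L',L'',L_W) = \tau(L'',L_W,L')$ and \eqref{e:main}, we obtain
\begin{align*}
\langle F_{LL_X} v,\, \Tr_{\Si} Z_{(W,L'',n^{cut})} \rangle
&= \zeta^{n^{cut}} \langle v \otimes Z_{\Si \times I},\, F_{L'L''} F_{L''L_W} Z_W \rangle \\
&= \zeta^{n^{cut} + \tau(L',L'',L_W)}\, \lbks v \otimes Z_{\Si \times I},\, Z_W \rbks \\
&= \zeta^n \langle v, Z_X \rangle = \langle F_{LL_X} v,\, Z_{(X,L,n)} \rangle .
\end{align*}
Since $F_{LL_X}$ is onto, (e) follows.
\end{proof}

\begin{rmk} \label{r:amend}
We close by showing that the two amendments to \cite{Ma2} are needed.

(i) The orientation axiom is printed there with $n$ on both sides.
For either orientation of the sphere, $Z_{(S^3,n)} = \zeta^n k^{-1/2}$.
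So the sign of $n$ must change, as in (b).

(ii) Let $X$ be the orientable $I$-bundle over the Klein bottle.
Its fundamental group is $\langle x,y \mid yxy^{-1} = x^{-1} \rangle$, and the boundary subgroup is generated by $x$ and $y^2$.
A flat connection has holonomy $\pm 1$ along $x$ and arbitrary holonomy along $y$.
Thus $\La_X$ consists of two circles, each doubly covered by one component of $\CM_X$.
This contradicts the connectedness asserted in \cite[\S 5.2]{Ma2}.

Each circle contains a point of order at most $2$, so it is a Bohr-Sommerfeld leaf.
The parallel section $\si_X$ therefore descends to it, and $|\psi_X| = 1$ on $\La_X$.
Since $m_X = 0$ and $t_X = 2$, we have $\|Z_X\|^2 = 2$.
By Theorem \ref{t:TQFT}, the invariant of the double of $X$ has modulus $2$, and for this closed manifold \eqref{e:Z} and \eqref{e:old} agree.
On the other hand, if \eqref{e:old} is applied to $X$ with each $\si_{X,p}$ extended by zero, the result is $\frac12 Z_X$.
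This vector has squared norm $\frac12$, so it violates the gluing law.
\end{rmk}

\end{document}
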